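\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{informaltheorem}{Informal Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\fs}{fs}
\DeclareMathOperator{\arcosh}{arcosh}

\title{When Onsager's Method Fails:\\
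Unbounded Free-Fermion Width for the Cubic Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The square-lattice Ising model is solved by free fermions, with a bounded
number of modes for each site of a cross-section. Can a hidden, possibly
nonlocal, system of free modes do the same for the uniform cubic lattice?
Known hardness theorems need bond-dependent couplings, and known
nonintegrability theorems concern local conserved quantities, so neither
answers this question. We answer it negatively and unconditionally, at all but
countably many temperatures. We allow any polynomial combination of Gaussian
traces, planar matchgate networks, Pfaffians and inverse determinants that is
periodic along one axis, with arbitrary complex weights and arbitrary
projections. For the isotropic model, an infinite family of cross-sections
with $N$ sites needs $\Omega(N\log^2N)$ modes, and the $179\times180$
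cross-section needs more than $10^{24}$. If the coupling between layers is an
independent parameter, an $a\times b$ cross-section needs at least
$2^{\lfloor a/2\rfloor-1}$ modes. The proofs carry the parameter-budget method
of Liu and Meng from designed tables to the spectrum of the transfer matrix.
\end{abstract}

\section*{Acknowledgments}
The strategy comes from the lower bound of Liu and Meng on matchgate base
width~\cite{LM}. Other borrowed ideas are credited in
Section~\ref{sec:previous}.

\section{Introduction}

Onsager's solution of the square-lattice Ising model~\cite{Ons} became, in
Kaufman's hands, a statement about free fermions~\cite{Kau}. The transfer
matrix of a ring of $a$ spins has $2^a$ eigenvalues, yet all of them are
products of $O(a)$ numbers. The determinant of Kac and Ward~\cite{KW} and the
dimer Pfaffians of Fisher~\cite{Fis} express the same fact in other terms.
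Ever since, it has been natural to look for such a solution in three
dimensions.

The obvious substitutions fail, but that proves little. Some spin chains are
free fermions although no Jordan--Wigner transformation reveals
it~\cite{Fen}. Holographic algorithms turn interacting tensor networks into
matchgate networks by passing several wires along each edge~\cite{Val}. A
free description of the cubic model might likewise use extra modes, a nonlocal
change of basis, and a projection onto a physical sector. An impossibility
theorem has to cover all such disguises at once.

\subsection{The free-fermion question and our answer}

Fix a cross-section with $N$ sites, and let $Z_L$ be the partition function of
the torus made of $L$ copies of it. A \emph{free formula} expresses $Z_L$
through Gaussian traces and periodic determinants whose data do not depend on
$L$. Its \emph{size} counts the modes involved, and its \emph{width} is the
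size divided by $N$. Kaufman's formula has bounded width. The question is
whether the cubic lattice has free formulas of bounded width.

\begin{informaltheorem}[Unbounded width on the cubic lattice]
At all but countably many temperatures, the isotropic Ising model on the
simple cubic lattice has no free formulas of bounded width. Along a sequence
of cross-sections with bounded aspect ratio, the width is $\Omega(\log^2N)$.
\end{informaltheorem}

The couplings here are equal, there is no magnetic field, and no
complexity-theoretic hypothesis is used. The competing formula need have no
relation to the spins other than giving the right numbers $Z_L$.

\subsection{How large can the width be?}

We expect the true width to be exponential. We prove this in the side length
once the coupling in one direction is released from the other two.

\begin{informaltheorem}[Exponential width for coupled layers]
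Give the cubic lattice coupling $K$ within layers and $K'$ between layers. For
almost every $(K,K')$, a free formula for the $a\times b$ cross-section has
size at least $2^{\lfloor a/2\rfloor-1}$. The same holds for the isotropic
square lattice in a magnetic field.
\end{informaltheorem}

For $K'=K$ we do not obtain an exponential bound for all sizes. We do obtain
one specific bound of that order: the $179\times180$ cross-section needs more
than $10^{24}$ modes.

\subsection{Proof architecture and technical ideas}

Liu and Meng bound the number of independent parameters in a narrow matchgate.
They then use closed instances to read one table out of every equivalent
presentation, and choose a table with too many independent entries. We keep
this outline, but we cannot choose our table. The numbers $Z_L$ depend on at
most two weights, so they have transcendence degree at most two. Four ideas
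overcome this.

\begin{enumerate}
\item \emph{A budget for sequences.} We count algebraically independent
sequences in $L$, in place of independent numbers. A free formula of size $s$
is algebraic over $s$ exponential sequences.

\item \emph{Extraction by closed tori.} The values $Z_L$ determine the
eigenvalues of the transfer matrix. Hence every free formula has size at least
the rank of the multiplicative group that they generate.

\item \emph{A cyclotomic obstruction.} At one imaginary coupling the isotropic
transfer matrix is a Clifford operator, and ratios of its eigenvalues are roots
of unity. Galois conjugation acts on the eigenvalue group, so a root of unity
of prime order $p$ forces rank at least $\varphi(p-1)$. An estimate in finite
fields supplies enough large primes.

\item \emph{A singularity of one eigenvalue.} For decoupled layers, the largest
eigenvalue has exponentially many Galois conjugates. When the layers are
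coupled, tunnelling gives it a singularity close to zero coupling, at which
these conjugates stay regular. This excludes multiplicative relations among
them.
\end{enumerate}

The first two ideas reduce both theorems to a statement about rank. The third
proves the isotropic theorem and the fourth proves the layered one. A
bounded-height theorem then supplies rational weights, in the role that Zariski
avoidance plays in~\cite{LM}.

\subsection{Relation to previous work}
\label{sec:previous}

Barahona~\cite{Bar} and Istrail~\cite{Ist} proved NP-hardness for nonplanar
Ising models whose couplings are part of the input. Loebl and
Masbaum~\cite{LoM} showed that $4^g$ Pfaffians are optimal for the Ising
polynomial of a graph of genus $g$, within a class of signed Fisher graphs.
Pant and Singh~\cite{PS} gave exponential lower bounds for Pfaffian numbers.
Those Pfaffian bounds use a separate variable on each edge and a prescribed
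form of matrix. None of these results applies to arbitrary formulas for the
uniform model.

Chiba proved that the mixed-field Ising chain has no nontrivial local conserved
quantities~\cite{Chi}. The recent preprint~\cite{ACQ} proves the absence of
finite-range additive conserved quantities for the three-dimensional transfer
matrix, and is the closest work to ours. One of its arguments also specializes
to a Clifford point and studies the resulting linear automaton. We use the same
specialization, for the arithmetic of its period. A nonlocal free formula with
a projection need not produce a local conserved quantity, so these theorems do
not imply ours.

Lee, Pilatowsky-Cameo and Choi proved no-resonance conditions of every order
for generic local Hamiltonians~\cite{LPC}. Their genericity ranges over a space
of Hamiltonians, whereas our isotropic model has one parameter. Jia and Wolf
related the rational rank of a spectrum to exact circuit size~\cite{JW}. Luo
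and Tian study differential transcendence of the Ising model in a
field~\cite{LT}, which is a different notion of unsolvability. To our
knowledge, no superlinear lower bound on the number of free modes was known for
the uniform cubic model.

Three technical ideas are borrowed. The action of a Galois group on the lattice
generated by conjugates is studied in~\cite{BDEPS}. The proof of
Lemma~\ref{lem:order} adapts Voloch's method for constructing elements of large
order~\cite{Vol}, which builds on work of von zur Gathen and
Shparlinski~\cite{GS}. The exponentially small scale in
Lemma~\ref{lem:singular} is familiar from finite-size rounding of first-order
transitions~\cite{PF}.

\subsection{Organization}

Section~\ref{sec:statement} defines free formulas, and Section~\ref{sec:main}
states the results. Section~\ref{sec:technical} collects the quoted theorems.
Section~\ref{sec:budget} reduces size to rank.
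Sections~\ref{sec:clifford} and~\ref{sec:order} treat the isotropic model, and
Section~\ref{sec:layers} treats coupled layers. Section~\ref{sec:discussion}
says what remains open.

\section{Statement-Level Preliminaries}
\label{sec:statement}

\subsection{Partition functions}

Let $a,b,L\ge3$ and $N=ab$. For a spin configuration $\sigma$ on the torus
$\Z_a\times\Z_b\times\Z_L$, let $d_k(\sigma)$ be the number of edges in
direction $k$ whose ends disagree. For $0<x<1$ and $y>0$, put
\[
  Z^{a,b}_L(x,y)=\sum_\sigma x^{d_1(\sigma)+d_3(\sigma)}\,y^{d_2(\sigma)}.
\]
This is the Ising partition function with $x=e^{-2K}$ and $y=e^{-2K'}$, up to
a factor of the form $C^L$. The model is \emph{isotropic} when $y=x$.

For the square lattice $\Z_a\times\Z_L$ in a field $h$, put $y=e^{-2h}$. Define
$Z^{a}_L(x,y)$ by the same sum, with $d_2(\sigma)$ replaced by the number of
down spins.

\subsection{Free formulas}

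Let $\mathsf c_1,\dots,\mathsf c_{2m}$ be Majorana matrices on $\C^{2^m}$, so
that $\mathsf c_j\mathsf c_k+\mathsf c_k\mathsf c_j=2\delta_{jk}$. Consider the
group generated by the nonzero scalars and the invertible complex linear
combinations of the $\mathsf c_j$. A matrix in the closure of this group is
\emph{Gaussian on $m$ modes}. Exponentials of quadratic forms in the
$\mathsf c_j$ are Gaussian. So is the matrix of every planar matchgate with $m$
inputs and $m$ outputs~\cite{Kni,Bra}.

\begin{definition}[Free blocks]
A \emph{free block} is a sequence indexed by $L$ of one of two kinds.
\begin{enumerate}
\item A \emph{Gaussian trace} $\tr(BG^L)$, where $G$ is Gaussian on $m\ge0$
modes and $B$ is any matrix. Its \emph{cost} is $m+1$.
\item A \emph{periodic determinant}
$\det\bigl(\sum_{r\in\Z}A_r\otimes C_L^{\,r}\bigr)$. Here the $A_r$ are square
matrices, finitely many of them nonzero, and $C_L$ is the cyclic shift of order
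$L$ with its corner entry replaced by a fixed $\epsilon\in\C^\times$. We also
allow any sequence of square roots of this determinant, and its reciprocal if
it is nonzero for all large $L$. The \emph{cost} is $1+\sum_r|r|\rank A_r$.
\end{enumerate}
\end{definition}

The matrix $B$ accommodates boundary states and projections onto sectors.
Square roots include Pfaffians, and reciprocals include free bosons.

\begin{definition}[Minimum free size]
A \emph{free formula} for a sequence $Z=(Z_L)$ is a complex polynomial in $L$
and finitely many free blocks that equals $Z_L$ for all large $L$. Its
\emph{size} is the sum of the costs of these blocks. Write $\fs(Z)$ for the
least size of a free formula.
\end{definition}

All data in a free formula may depend arbitrarily on $a,b,x,y$. Kaufman's
solution is a sum of two Gaussian traces on $a$ modes, so
$\fs(Z^a(x,1))\le2a+2$. Closing $L$ copies of a planar matchgate with $m$
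inputs and $m$ outputs into an annulus gives a Gaussian trace of cost $m+1$,
however large the matchgate is.

\section{Main Results}
\label{sec:main}

\subsection{The isotropic model}

\begin{theorem}[Unbounded width]
\label{thm:iso}
There are absolute constants $c>0$ and $j_0$ such that the following hold.
\begin{enumerate}
\item[\textup{(i)}] If $a=3^j$ with $j\ge j_0$, and $b$ is the power of $5$
with $a\le b<5a$, then
\[
  \fs\bigl(Z^{a,b}(x,x)\bigr)\ge cN(\log N)^2 .
\]
\item[\textup{(ii)}] If $a=179$ and $3\mid b$, then
$\fs\bigl(Z^{a,b}(x,x)\bigr)>10^{24}$.
\end{enumerate}
Both bounds hold for every transcendental $x\in(0,1)$. For each fixed
cross-section they also hold for all but finitely many rational $x\in(0,1)$.
\end{theorem}

\begin{corollary}
\label{cor:no}
For all but countably many $K>0$, there is no constant $t$ such that the
isotropic cubic Ising model at coupling $K$ has a free formula of size at most
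$tN$ on every cross-section. In particular, it is not a sum of boundedly many
periodic planar matchgate networks with boundedly many wires per site.
\end{corollary}

\subsection{Coupled layers}

\begin{theorem}[Exponential width]
\label{thm:layers}
Let $a\ge4$ and $b\ge3$, and let $Z$ be either $Z^{a,b}(x,y)$ or $Z^a(x,y)$.
Then
\[
  \fs(Z)\ge2^{\lfloor a/2\rfloor-1}
\]
whenever $x\in(0,1)$ and $y>0$ are algebraically independent. Moreover, there
are infinitely many rational $x\in(0,1)$ for each of which the bound holds for
all but finitely many rational $y>0$.
\end{theorem}

\begin{remark}[Scope]
These theorems concern exact formulas on finite tori. They do not exclude a
formula that holds only in the thermodynamic limit, or a solution by other
means, such as the series constructions of~\cite{Arith}.
\end{remark}

\section{Technical Preliminaries}
\label{sec:technical}

\subsection{Transfer matrices}

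Let $\mathsf X_v,\mathsf Z_v$ be the Pauli matrices at a site $v$ of the
cross-section. Both partition functions have the form $Z_L=\tr T^L$, where
\begin{equation}
  T(x,y)=\prod_v(I+x\mathsf X_v)\cdot x^{U}y^{W}.
  \label{eq:T}
\end{equation}
The diagonal matrix $U$ counts disagreeing edges in direction $1$. The diagonal
matrix $W$ counts disagreeing edges in direction $2$, or down spins in the
field model. The entries of $T$ lie in $\Z[x,y]$. For $0<x<1$ and $y>0$, the
matrix $T$ is a product of two positive definite matrices, so its eigenvalues
are positive. Write $\rho(T)$ for the rank of the multiplicative group that
they generate.

Let $T_0(x)$ be the transfer matrix of one ring of $a$ spins in zero field.
Thus $T(x,1)=T_0(x)^{\otimes b}$, where $b=1$ for the field model. Put
\[
  w=\frac{2x(1-x^2)}{(1+x^2)^2},\qquad
  t_j=\cos\frac{\pi j}{a},\qquad
  \gamma_j=\arcosh\Bigl(\frac1w-t_j\Bigr)>0 .
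\]

\begin{theorem}[Kaufman~\cite{Kau}; see also~\cite{FF}]
\label{thm:kaufman}
For $0<x<\sqrt2-1$, the eigenvalues of $T_0(x)$, with multiplicity, are
\[
  \bigl(x(1-x^2)\bigr)^{a/2}\exp\Bigl(\frac12\sum_{j\in J}s_j\gamma_j\Bigr).
\]
Here $J$ is either the set of odd residues or the set of even residues modulo
$2a$, and $s\in\{\pm1\}^J$ has an even number of minus signs.
\end{theorem}

\subsection{Specialization}

We use the theorem of Bombieri, Masser and Zannier~\cite[Theorem~1]{BMZ}. Let
$r\ge2$, and let $\mathcal C\subset\mathbb G_m^r$ be an irreducible curve over
$\Qbar$ that lies in no translate of a proper subtorus. Then the algebraic
points of $\mathcal C$ with multiplicatively dependent coordinates have bounded
height.

\begin{lemma}[Preservation of rank]
\label{lem:special}
Let $T(t)$ be a matrix over $\Q[t]$ with $\det T\ne0$. Suppose that the group
generated by its eigenvalues, in an algebraic closure of $\Q(t)$, contains
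elements $f_1,\dots,f_r$ that are multiplicatively independent modulo
$\Qbar^\times$, where $r\ge2$. Then $\rho(T(t_0))\ge r$ for every
transcendental $t_0$ and for all but finitely many rational $t_0$.
\end{lemma}

\begin{proof}
For transcendental $t_0$, the isomorphism $\Q(t)\to\Q(t_0)$ extends to the
splitting fields of the two characteristic polynomials.

Next let $t_0$ be rational with $\det T(t_0)\ne0$. Choose a place above $t_0$
in the splitting field over $\Qbar(t)$. The eigenvalues of $T(t)$ specialize
there to those of $T(t_0)$. Thus $(f_1,\dots,f_r)$ specializes to a point of
bounded degree whose coordinates lie in the eigenvalue group of $T(t_0)$. This
point lies on the irreducible curve parametrized by $(f_1,\dots,f_r)$, which
satisfies the hypothesis of~\cite{BMZ}. If $\rho(T(t_0))<r$, the point has
bounded height. Northcott's theorem leaves finitely many such points. Each
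arises from finitely many $t_0$, because $f_1$ is not constant.
\end{proof}

We also use Hilbert's irreducibility theorem~\cite[Chapter~9]{Lang}. Given
finitely many irreducible polynomials over $k(t)$, where $k$ is a number field,
there are infinitely many positive integers $t$ at which all of them remain
irreducible over $k$.

\subsection{Arithmetic conventions}

Let $\varphi$ be Euler's function and $\Phi_d$ the $d$th cyclotomic polynomial.
We use the elementary inequalities
\begin{equation}
  \varphi(mn)\ge\varphi(m)\varphi(n),\qquad
  \varphi(n)\ge\frac{n}{1+\log_2n}.
  \label{eq:phi}
\end{equation}
Only $O(Y)$ integers $n$ satisfy $\varphi(n)\le Y$~\cite{Bat}. Consequently,
for any $k$ distinct positive integers $n_1,\dots,n_k$,
\begin{equation}
  \sum_{i=1}^k\varphi(n_i)=\Omega(k^2).
  \label{eq:sumphi}
\end{equation}

Finally, let $p$ be an odd prime and $g$ a primitive root modulo $p^2$. Then
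$p\mid\Phi_d(g)$ exactly when $d=(p-1)p^e$ for some $e\ge0$. In that case
$p^2\nmid\Phi_d(g)$, because $g^{(p-1)p^e}-1$ has $p$-adic valuation $e+1$.

\section{Mode Budgets and Spectral Extraction}
\label{sec:budget}

We first bound what a free formula can store. Identify two sequences if they
agree for all large $L$. For $\nu=(\nu_1,\dots,\nu_s)\in(\C^\times)^s$, let
$\cR_0(\nu)$ be the $\C$-algebra generated by the sequences $L$ and
$\nu_k^{\pm L}$. Let $\cR(\nu)$ be obtained from it by inverting every element
that is nonzero for all large $L$.

\begin{lemma}[Mode budget]
\label{lem:budget}
If $Z$ has a free formula of size $s$, then $Z$ is integral over $\cR(\nu)$ for
some $\nu\in(\C^\times)^s$.
\end{lemma}

\begin{proof}
Lists $\nu$ can be concatenated, and integral elements form a ring. So it
suffices to treat one block.

Let $G$ be Gaussian on $m$ modes. Then $G^2$ is a limit of elements of the
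connected group $\C^\times\cdot\mathrm{Spin}(2m,\C)$ in its spin
representation. The semisimple part of such an element lies in a maximal torus.
Its eigenvalues are therefore
\[
  \nu_0\prod_{k\in I}\nu_k\qquad(I\subseteq\{1,\dots,m\}).
\]
Replacing $(\nu_0,\nu_k)$ by $(\nu_0\nu_k,\nu_k^{-1})$ where necessary, we may
assume $|\nu_k|\le1$ for $k\ge1$. Then $|\nu_0|$ is the spectral radius, which
is bounded along a convergent sequence. Passing to a subsequence shows that the
eigenvalues of $G^2$ have the same form, possibly with some $\nu_k=0$. Replace
those by $1$. Every nonzero eigenvalue $\lambda$ of $G$ now has
$\lambda^{2L}\in\cR_0(\nu)$, so $\lambda^L$ is integral. For large $L$, the
trace $\tr(BG^L)$ is a combination of the $\lambda^L$ with coefficients
polynomial in $L$.

For a periodic determinant, put $D(z)=\det\sum_rA_rz^r$; we may assume
$D\ne0$. A determinant has degree at most $\rank A_r$ in a scalar multiplying
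$A_r$. Hence $D(z)=\nu_0z^e\prod_{k=1}^{n}(z-\nu_k)$ with nonzero $\nu_k$ and
$n\le\sum_r|r|\rank A_r$. Diagonalizing $C_L$ shows that the block equals
\[
  \prod_{z^L=\epsilon}D(z)
  =(-\epsilon)^e\bigl((-1)^{e+n}\nu_0\bigr)^L\prod_{k=1}^n(\nu_k^L-\epsilon).
\]
After absorbing the sign into $\nu_0$, this lies in $\cR_0(\nu)$. Its square
roots are integral, and its reciprocal, when allowed, lies in $\cR(\nu)$.
\end{proof}

\begin{proposition}[Spectral extraction]
\label{prop:extract}
If $T$ has positive eigenvalues and $Z_L=\tr T^L$, then
\[
  \rho(T)\le\fs(Z)\le\rho(T)+1 .
\]
\end{proposition}

\begin{proof}
Take a free formula of size $s$ and apply Lemma~\ref{lem:budget}. Clearing
denominators gives
\begin{equation}
  \sum_{d=0}^{n}f_dZ^d=0,\qquad n\ge1,\quad f_d\in\cR_0(\nu),
  \label{eq:algebraic}
\end{equation}
where $f_n$ is nonzero for all large $L$.

Let $\Gamma\subset\C^\times$ be generated by the $\nu_k$ and the eigenvalues of
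$T$, and let $q$ be the order of its torsion subgroup. Then $\Gamma^q$ is free
abelian, so the group algebra $\C[t][\Gamma^q]$ is a domain. Restrict all
sequences to $L=qk$. The map sending $t$ to $(qk)_k$ and $g\in\Gamma^q$ to
$(g^k)_k$ is injective, because sequences $k^jg^k$ with distinct $(j,g)$ are
linearly independent. So \eqref{eq:algebraic} is an identity in
$\C[t][\Gamma^q]$, with $f_n\ne0$.

Suppose $\rho(T)>s$. Then some homomorphism $\Gamma^q\to\Z$ vanishes on every
$\nu_k^q$ and is positive on $\lambda^q$ for some eigenvalue $\lambda$. Grade
the group algebra by this homomorphism. Every $f_d$ is homogeneous of degree
zero. The element $Z$ has positive top degree, since its coefficients are
positive multiplicities. The top-degree part of $f_nZ^n$ is then nonzero and is
cancelled by no other term of \eqref{eq:algebraic}. This contradiction gives
$\rho(T)\le s$.

For the upper bound, choose a basis $\nu_1,\dots,\nu_\rho$ of the eigenvalue
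group, and put $\nu_0=(\nu_1\cdots\nu_\rho)^{-1}$. Then $Z_L$ is a polynomial
in $\nu_0^L,\dots,\nu_\rho^L$, each of which is a block of cost one.
\end{proof}

\section{The Cyclotomic Obstruction}
\label{sec:clifford}

By Proposition~\ref{prop:extract}, it remains to bound $\rho$ from below. In
this section and the next, $T(x)=T(x,x)$ is the isotropic cubic transfer
matrix. We study it near the unphysical weight $x=\ii$, and then return to real
weights. In characteristic two, write
\[
  \ell(A,B)=A+A^{-1}+B+B^{-1}=\frac{(A+B)(1+AB)}{AB}.
\]

\begin{lemma}[The Clifford period]
\label{lem:period}
The ratios of the eigenvalues of $T(\ii)$ generate a finite group of roots of
unity. Let $P$ be its order. If $\alpha,\beta,\eta\in\overline{\F}_2^{\times}$
satisfy
\[
  \alpha^a=\beta^b=1,\qquad\eta+\eta^{-1}=\ell(\alpha,\beta),
\]
then the multiplicative order of $\eta$ divides $P$.
\end{lemma}

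\begin{proof}
By \eqref{eq:T}, $T(\ii)$ is a nonzero multiple of the unitary matrix
\[
  \prod_v e^{\ii\pi\mathsf X_v/4}\prod_{vv'}e^{-\ii\pi\mathsf Z_v\mathsf Z_{v'}/4},
\]
where $vv'$ runs over the edges of the cross-section. Let $\mathsf P$ be a
Hermitian Pauli string. Conjugation by $e^{\pm\ii\pi\mathsf P/4}$ fixes the
Pauli strings that commute with $\mathsf P$. It multiplies the others by
$\pm\ii\mathsf P$. Thus conjugation by $T(\ii)$ permutes the finite Pauli
group, and some power of $T(\ii)$ is scalar. Since $T(\ii)$ is diagonalizable,
the least such power is $P$.

Label $\mathsf X^\xi\mathsf Z^\zeta$, up to phase, by
$(\xi,\zeta)\in\F_2^N\times\F_2^N$. Let $\Delta$ be the Laplacian of the
cross-section modulo two. All degrees are four, so $\Delta$ is also the
adjacency matrix. The edge factors send $\zeta$ to $\zeta+\Delta\xi$. The site
factors then add the new $\zeta$ to $\xi$. Hence $T(\ii)$ acts on labels by
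\[
  \begin{pmatrix}I+\Delta&I\\ \Delta&I\end{pmatrix},
\]
and the $P$th power of this matrix is the identity. The vector
$(\alpha^{v_1}\beta^{v_2})_v$ is an eigenvector of $\Delta$ with eigenvalue
$\ell=\ell(\alpha,\beta)$. On the corresponding two-dimensional space the label
matrix has characteristic polynomial $z^2+\ell z+1$. Its root $\eta$ therefore
satisfies $\eta^P=1$.
\end{proof}

\begin{proposition}[From period to rank]
\label{prop:cyclo}
There is a finite set $\cD$ of positive integers with two properties.
\begin{enumerate}
\item[\textup{(a)}] If $p$ is an odd prime and $p^f\mid P$ with $f\ge1$, then
$\cD$ contains $(p-1)p^e$ for some $e\ge f-1$.
\item[\textup{(b)}] For every transcendental $x\in(0,1)$, and all but finitely
many rational $x\in(0,1)$,
\[
  \rho(T(x))\ge\sum_{d\in\cD}\varphi(d).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Expand the eigenvalues of $T(x)$ as Puiseux series in $x-\ii$ over $\Qbar$.
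They have no negative powers, and their constant terms are the eigenvalues of
$T(\ii)$. Let $\Lambda$ be the group generated by their ratios. Taking constant
terms gives a surjective homomorphism $\pi$ from $\Lambda$ onto the group of
$P$th roots of unity.

The group $\Lambda$ is torsion-free. Indeed, it is isomorphic to the group
generated by the ratios at any transcendental $x\in(0,1)$, and those ratios are
positive. A constant in $\Lambda$ equals its image under $\pi$, so it is
torsion and hence equals $1$. A basis of $\Lambda$ is thus multiplicatively
independent modulo constants. Lemma~\ref{lem:special} gives
$\rho(T(x))\ge\rank\Lambda$ for the weights in~(b). (If $\rank\Lambda\le1$ this
is clear, as $T(x)$ has distinct positive eigenvalues.)

Let $P'$ be the odd part of $P$. Choose an integer $g$ that is a primitive root
modulo $p^2$ for every prime $p\mid P'$. Choose
$\tau\in\mathrm{Gal}(\Qbar/\Q(\ii))$ that raises the $P'$th roots of unity to
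the power $g$; this is possible because $P'$ is odd. Let $\tau$ act on the
coefficients of the Puiseux series. It fixes the characteristic polynomial of
$T(x)$, so it permutes the eigenvalues. It therefore acts on $\Lambda$ with
finite order, and $\pi\tau=\tau\pi$.

The minimal polynomial of $\tau$ on $\Lambda\otimes\Q$ has the form
$\prod_{d\in\cD}\Phi_d$ for a finite set $\cD$. Its degree
$\sum_{d\in\cD}\varphi(d)$ is at most $\rank\Lambda$, which proves~(b). Because
$\Lambda$ is torsion-free, this polynomial annihilates $\Lambda$ itself.
Applying $\pi$ gives
\[
  \prod_{d\in\cD}\Phi_d(g)\equiv0\pmod{P'}.
\]
Only the factors with $d=(p-1)p^e$ are divisible by $p$, and each is divisible
by $p$ exactly once. So if $p^f\mid P'$, at least $f$ different exponents
$e\ge0$ occur. The largest is at least $f-1$, which proves~(a).
\end{proof}

\section{Large Periods and the Isotropic Lower Bound}
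\label{sec:order}

Proposition~\ref{prop:cyclo} is useful when $P$ has many large prime factors,
or one very large prime factor. The two parts of Theorem~\ref{thm:iso}
correspond to these two situations.

\subsection{Many primes in one progression}

\begin{lemma}[A large divisor of the period]
\label{lem:order}
Let $a=3^j$ and $b=5^l$, with $a\le b<5a$ and $j$ sufficiently large. Put
$\kappa=N/15$. Then $P$ has an odd divisor $Q$ such that
$\log Q=\Omega((\log N)^2)$, and every prime factor of $Q$ other than $3$ and
$5$ is congruent to $1$ modulo $\kappa$.
\end{lemma}

\begin{proof}
Take $\alpha,\beta\in\overline{\F}_2$ of orders $a$ and $b$, and take $\eta$ as
in Lemma~\ref{lem:period}. The integer $2$ is a primitive root modulo $3^j$ and
modulo $5^l$. Hence $\alpha,\beta\in\F_{2^{4\kappa}}$, and $\eta\in\F_{2^n}$
with $n=8\kappa$. Put
\[
  M=\eta^{(2^{n/3}-1)(2^{n/5}-1)},
\]
and let $Q$ be the order of $M$. It is odd and divides $P$.

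\emph{The prime factors of $Q$.} Let $p\mid Q$ with $p\ne3,5$. Suppose
$p\mid2^{n/3}-1$. Then $(2^n-1)/(2^{n/3}-1)\equiv3\not\equiv0\pmod p$, so the
whole $p$-part of $2^n-1$ divides $2^{n/3}-1$. This would make the order of $M$
prime to $p$. Thus the order of $2$ modulo $p$ divides $n$ but not $n/3$.
Likewise it does not divide $n/5$. It is therefore a multiple of
$3^{j-1}5^{l-1}=\kappa$, and so is $p-1$.

\emph{Conjugates of $M$.} Raising to the power $2^{n/3}$ fixes $\beta$ and
sends $\alpha$ to $\omega\alpha$, where $\omega$ has order $3$. Raising to the
power $2^{n/5}$ fixes $\alpha$ and sends $\beta$ to $\omega'\beta$, where
$\omega'$ has order $5$. Both $\omega$ and $\omega'$ lie in $\F_{16}$. For each
$u\equiv1\pmod3$, some power of Frobenius sends $\alpha$ to $\alpha^u$ and
fixes $\beta,\omega,\omega'$. This is because $2^{4\cdot5^{l-1}}$ is $1$ modulo
$b$ and generates the residues modulo $a$ that are $1$ modulo $3$. Let $M_u$ be
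the image of $M$ under this automorphism. It is a power of $M$.

Set $r=\lfloor(\log_2a)/12\rfloor$ and $E=\lfloor\sqrt a\rfloor$, and let $u$
range over $1,4,\dots,3r-2$. For each of the $4r$ triples $\iota=(u,e,f)$ with
$e,f\in\{0,1\}$, put
\[
  \ell_\iota(A,B)=\ell(\omega^eA^u,\omega'^fB)\in\F_{16}[A^{\pm1},B^{\pm1}].
\]
Expanding the exponent in the definition of $M$ gives
\begin{equation}
  M_u=\prod_{e,f}\eta_{(u,e,f)}^{\pm1},\qquad
  \eta_\iota+\eta_\iota^{-1}=\ell_\iota(\alpha,\beta).
  \label{eq:Mu}
\end{equation}

\emph{Independence over the function field.} Choose $Y_\iota$ algebraic over
$\F_{16}(A,B)$ with $Y_\iota+Y_\iota^{-1}=\ell_\iota$. We claim that the
$Y_\iota$ are multiplicatively independent. The element
$z=(Y_\iota+1)/\ell_\iota$ satisfies $z^2+z=1/\ell_\iota$. By the factorization
of $\ell$, the function $\ell_\iota$ has a simple zero along the curve
$B=\omega^e\omega'^{-f}A^u$. No other $\ell_{\iota'}$ vanishes along this
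curve. So every nonempty sum of distinct functions $1/\ell_\iota$ has a simple
pole. It cannot equal $z^2+z$ with $z\in\F_{16}(A,B)$, since all poles of such
an expression have even order.

By Artin--Schreier theory, for each $\iota$ there is an automorphism that sends
$Y_\iota$ to $Y_\iota+\ell_\iota=Y_\iota^{-1}$ and fixes the other
$Y_{\iota'}$. Applied to a relation $\prod Y_\iota^{k_\iota}=1$, it gives
$Y_\iota^{2k_\iota}=1$. As $Y_\iota$ is not constant, $k_\iota=0$. This proves
the claim.

\emph{Independence at $(\alpha,\beta)$.} We show that the $E^r$ products
$\prod_uM_u^{k_u}$ with $0\le k_u<E$ are distinct. Otherwise \eqref{eq:Mu}
gives $\prod_\iota\eta_\iota^{k_\iota}=1$ for integers $|k_\iota|<E$ that are
not all zero. Consider
\[
  R=\prod_{\varepsilon\in\{\pm1\}^{4r}}
    \Bigl(1-\prod_\iota Y_\iota^{\varepsilon_\iota k_\iota}\Bigr).
\]
As a formal expression, this is invariant under inverting any one $Y_\iota$. It
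is therefore a polynomial in the quantities $Y_\iota+Y_\iota^{-1}$, of degree
at most $16^rE$ in each. Thus $R\in\F_{16}[A^{\pm1},B^{\pm1}]$, and its
exponents have absolute value at most $12r^216^rE$. The claim gives $R\ne0$,
while the assumed relation gives $R(\alpha,\beta)=0$.

After multiplication by a monomial, $R$ is a polynomial whose degree in each
variable is at most $24r^216^rE\le24r^2a^{5/6}$. For large $j$ this is less
than both $a/3$ and $b/5$. But $\alpha$ and $\beta$ have coprime degrees $a/3$
and $b/5$ over $\F_{16}$. So the monomials $\alpha^s\beta^t$ with $0\le s<a/3$
and $0\le t<b/5$ are linearly independent over $\F_{16}$, a contradiction.
Hence $Q\ge E^r$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}\textup{(i)}]
By Propositions~\ref{prop:extract} and~\ref{prop:cyclo}, it suffices to bound
$\sum_{d\in\cD}\varphi(d)$. Take $Q$ from Lemma~\ref{lem:order}.

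Suppose first that $Q$ has a prime-power divisor $p^f>N^2$. Then $\cD$ contains
a multiple $d$ of $(p-1)p^{f-1}>N^2/2$. By \eqref{eq:phi},
$\varphi(d)=\Omega(N^2/\log N)$, which is more than enough.

Otherwise $Q$ has at least $\log Q/(2\log N)=\Omega(\log N)$ distinct prime
factors. Each of them other than $3$ and $5$ yields an element
$d=(p-1)p^e$ of $\cD$ that is divisible by $\kappa$. At most two primes yield
the same $d$, because $p$ is either $d+1$ or the largest prime factor of $d$.
So $\cD$ contains $\Omega(\log N)$ multiples of $\kappa$. Now \eqref{eq:phi}
and \eqref{eq:sumphi} give
\[
  \sum_{d\in\cD}\varphi(d)
  \ge\varphi(\kappa)\sum_{d\in\cD,\ \kappa\mid d}\varphi(d/\kappa)
  =\Omega\bigl(N(\log N)^2\bigr),
\]
since $\varphi(\kappa)=8N/225$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:no}]
The weight $e^{-2K}$ is transcendental for all but countably many $K$. Apply
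Theorem~\ref{thm:iso}(i) and let $j\to\infty$.
\end{proof}

\subsection{One Mersenne prime}

\begin{proof}[Proof of Theorem~\ref{thm:iso}\textup{(ii)}]
The numbers $89$, $179=2\cdot89+1$ and $p=2^{89}-1$ are prime. Take $\alpha$ of
order $179$ and $\beta$ of order $3$. Then $\ell(\alpha,\beta)=u+1$, where
$u=\alpha+\alpha^{-1}\notin\F_2$. Since $2^{89}\equiv\pm1\pmod{179}$, we have
$u\in\F_{2^{89}}$, and so $u$ has degree $89$.

Define $f_k\in\F_2[U]$ by $f_k(z+z^{-1})=\sum_{|s|\le k}z^s$. Then $f_{89}$ has
degree $89$ and vanishes at $u$, so it is the minimal polynomial of $u$. We
have $f_0=1$, $f_1=U+1$ and $f_{k+1}=Uf_k+f_{k-1}$. For $k=0,\dots,7$, the
pairs $(f_k(1),f_k'(1))$ are
\[
  (1,0),\ (0,1),\ (1,1),\ (1,1),\ (0,1),\ (1,0),\ (1,0),\ (0,1).
\]
They therefore have period six. As $89\equiv5\pmod6$,
\[
  \mathrm{Tr}_{\F_{2^{89}}/\F_2}\frac1{u+1}=\frac{f_{89}'(1)}{f_{89}(1)}=0 .
\]
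Hence $z^2+(u+1)z+1$ has a root $\eta$ in $\F_{2^{89}}$. This root is not $1$,
so its order is $p$. By Lemma~\ref{lem:period}, $p\mid P$.
Propositions~\ref{prop:extract} and~\ref{prop:cyclo} and inequality
\eqref{eq:phi} now give
\[
  \fs\ge\varphi(p-1)\ge(2^{89}-2)/90>10^{24}.\qedhere
\]
\end{proof}

\section{The Exponential Bound for Coupled Layers}
\label{sec:layers}

The isotropic model has no parameter that decouples it into planar pieces. With
$y$ free, we can start from Kaufman's spectrum at $y=1$ and perturb. The
argument covers both models of Theorem~\ref{thm:layers}, with $b=1$ for the
field model. Throughout, $a\ge4$ and $b$ are fixed, constants may depend on
them, and $x$ is small. Note that $w\sim2x$.

Put $\cS=x^{U/2}\prod_v(I+x\mathsf X_v)\,x^{U/2}$. This matrix is positive
definite, and $T(x,e^\theta)$ is similar to $\cS e^{\theta W}$.

Let $J_0$ be the set of odd $j$ with $0<j<a$, so $|J_0|=\lfloor a/2\rfloor$.
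Let $\mathcal B$ be the group of sign vectors $s\in\{\pm1\}^{J_0}$ with
$s_1=1$. Thus $|\mathcal B|=2^{\lfloor a/2\rfloor-1}$. Write $\mathbf1$ for the
all-plus vector. Extend $s$ to all odd residues by $s_{2a-j}=s_j$, with $s_a=1$
if $a$ is odd. Theorem~\ref{thm:kaufman} gives the following eigenvalue of
$T_0$:
\begin{equation}
  \lambda_s=\bigl(x(1-x^2)\bigr)^{\lfloor a/2\rfloor}(1+x)^{a\bmod2}
  \prod_{j\in J_0}e^{s_j\gamma_j}.
  \label{eq:lambda}
\end{equation}
For odd $a$ we have used $e^{\gamma_a}=(1+x)/(x(1-x))$. Then $\lambda_s^b$ is
an eigenvalue of $\cS$. The largest one is $\lambda_{\mathbf1}^b$, which is
simple by the Perron--Frobenius theorem.

\subsection{Regular conjugates}

\begin{lemma}[Order of near-coincidences]
\label{lem:moments}
Fix integers $n_0,\dots,n_a$. If $(n_j)$ is a multiple of
$(1,-2,2,\dots,2(-1)^{a-1},(-1)^a)$, then $\sum_jn_j\gamma_j=O(w^a)$. Otherwise
$|\sum_jn_j\gamma_j|=\Omega(w^{a-1})$ as $w\to0$.
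\end{lemma}

\begin{proof}
For $|t|\le1$ and small $w$,
\begin{align*}
  \arcosh\Bigl(\frac1w-t\Bigr)
  &=\log\frac2w+\log(1-wt)+\log\frac{1+\sqrt{1-w^2/(1-wt)^2}}2\\
  &=\log\frac2w+\sum_{d\ge1}w^dp_d(t).
\end{align*}
The polynomial $p_d$ has degree exactly $d$, because the last logarithm
contributes degree at most $d-2$. So either $\sum_jn_jp(t_j)=0$ for all
polynomials $p$ of degree less than $a$, or the expansion of
$\sum_jn_j\gamma_j$ has a nonzero term before order $w^a$. The $a+1$ nodes
$t_j$ are distinct, so the vectors of the first kind form a line. That line
contains the displayed vector, since
$\sum_{j=0}^{2a-1}(-1)^j\cos(d\pi j/a)=0$ for $0\le d<a$.
\end{proof}

\begin{lemma}[Isolation]
\label{lem:regular}
Fix $R>0$. For all sufficiently small $x$ and all
$s\in\mathcal B\setminus\{\mathbf1\}$, the eigenvalue $\lambda_s^b$ of $\cS$ is
simple. It continues to a holomorphic, nowhere vanishing eigenvalue of
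$\cS e^{\theta W}$ on the disc $|\theta|<Rw^a$.
\end{lemma}

\begin{proof}
An eigenvalue $\lambda$ of $\cS$ is specified by one label from
Theorem~\ref{thm:kaufman} for each of the $b$ rings. Suppose that $r$ of the
rings use the even residues. Since $\gamma_{2a-j}=\gamma_j$, we can write
\[
  2\log(\lambda/\lambda_s^b)=\sum_{j=0}^an_j\gamma_j
\]
with integers $n_j$. For $j\in J_0$, we have $n_j\le-2r$ if $s_j=1$, and
$n_j\ge2r$ if $s_j=-1$. Both signs occur in $s$.

Suppose that $(n_j)$ is of the first kind in Lemma~\ref{lem:moments}. Its
entries on $J_0$ are then all equal. This forces $r=0$ and then $(n_j)=0$. Each
$n_j$ with $j$ odd is now a sum of terms of one sign, so every ring has the
label $s$. Therefore every other choice of labels satisfies
$|\log(\lambda/\lambda_s^b)|\ge\delta$, where $\delta=cw^{a-1}\le1$ for a
constant $c>0$.

Write $\Lambda=\lambda_s^b$. For the other eigenvalues,
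$|\lambda-\Lambda|\ge(\delta/2)\max(\lambda,\Lambda)$. On the circle
$|z-\Lambda|=\delta\Lambda/4$ it follows that
$\|(z-\cS)^{-1}\cS\|\le4/\delta$. Now
\[
  z-\cS e^{\theta W}
  =(z-\cS)\bigl(I-(z-\cS)^{-1}\cS(e^{\theta W}-I)\bigr).
\]
For $|\theta|<Rw^a$ and small $x$, we have $\|e^{\theta W}-I\|<\delta/4$. So
the circle never meets the spectrum. It encloses exactly one eigenvalue, which
is holomorphic in $\theta$ and nonzero.
\end{proof}

\subsection{The singular eigenvalue}

\begin{lemma}[Tunnelling singularity]
\label{lem:singular}
There is $R>0$ such that, for all sufficiently small $x$, the eigenvalue of
$\cS e^{\theta W}$ that equals $\lambda_{\mathbf1}^b$ at $\theta=0$ has no
holomorphic continuation to the disc $|\theta|<Rw^a$.
\end{lemma}

\begin{proof}
Divide $\cS$ by $\lambda_{\mathbf1}^b$. Let its eigenvalues be
$1=\nu_0>\nu_1\ge\cdots>0$, with real orthonormal eigenvectors $\psi_k$. Let
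$g(\theta)$ be the perturbed eigenvalue with $g(0)=1$. By
Lemma~\ref{lem:moments}, the two all-plus eigenvalues in
Theorem~\ref{thm:kaufman} have ratio $1+O(w^a)$. All other eigenvalues of $T_0$
are smaller by a factor $O(w^2)$. Hence $2^b$ of the $\nu_k$ lie in an interval
$[1-Cw^a,1]$, and the rest tend to zero. Call the former the \emph{top
cluster}.

As $x\to0$, the matrix $\cS$ tends to the projection onto the $2^b$
configurations that are constant on each ring. So does the spectral projection
of the top cluster. The positive vector $\psi_0$ is invariant under flipping
any ring, so it tends to the uniform superposition of these configurations. The
diagonal matrix $W$ is not constant on them. Consequently, with
$W_{0k}=\langle\psi_0,W\psi_k\rangle$, the sum of $W_{0k}^2$ over $k\ne0$ in
the top cluster tends to a positive variance. Second-order perturbation theory
gives
\begin{equation}
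  g''(0)=W_{00}^2+\sum_{k\ne0}W_{0k}^2\,\frac{1+\nu_k}{1-\nu_k}
  \ge c_1w^{-a}
  \label{eq:curvature}
\end{equation}
for a constant $c_1>0$ and all small $x$.

Suppose that $g$ extends holomorphically to $|\theta|<Rw^a$. By the identity
theorem it remains an eigenvalue there. Since $\cS$ is symmetric of norm one,
$g(\theta)$ lies within $\|e^{\theta W}-I\|\le2\|W\|Rw^a$ of the spectrum of
$\cS$, once $x$ is small in terms of $R$. By continuity it stays near the top
cluster. Hence $|g-1|\le C'(1+R)w^a$ on the disc, with $C'$ independent of $R$.
Cauchy's estimate gives
\[
  g''(0)\le\frac{2C'(1+R)}{R^2}\,w^{-a}.
\]
For large $R$ this contradicts \eqref{eq:curvature}.
\end{proof}

\subsection{Independence}

Put $\delta_j=(1/w-t_j)^2-1$, so that
$e^{\pm\gamma_j}=1/w-t_j\pm\sqrt{\delta_j}$. Call $x$ \emph{admissible} if no
nonempty product of distinct $\delta_j$, $j\in J_0$, is a square in the field
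$F=\Q(x,t_1)$.

\begin{lemma}[Admissible weights]
\label{lem:admissible}
Every transcendental $x$ is admissible, and so is $x=1/k$ for infinitely many
positive integers $k$.
\end{lemma}

\begin{proof}
As a rational function of $x$, we have $1/w=\varsigma+\varsigma^{-1}$ with
$\varsigma=(1-x^2)/(2x)$. Its finite critical values are $0$ and $\pm2$. For
$j\in J_0$ we have $0<1+t_j<2$, so the solutions of $1/w=1+t_j$ are simple
zeros of $\delta_j$. No other $\delta_{j'}$ with $j'\in J_0$ vanishes at them.
Thus no nonempty product is a square in $\Qbar(x)$. This proves the first
assertion. The second follows from Hilbert's irreducibility theorem over
$\Q(t_1)$.
\end{proof}

\begin{proposition}[Independent eigenvalues]
\label{prop:independent}
Fix a sufficiently small admissible $x$. For $s\in\mathcal B$, let
$\Lambda_s(y)$ be the eigenvalue of $T(x,y)$ near $y=1$ with
$\Lambda_s(1)=\lambda_s^b$. These functions are multiplicatively independent
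modulo constants.
\end{proposition}

\begin{proof}
Take $R$ from Lemma~\ref{lem:singular}, and take $x$ small enough for that
lemma and Lemma~\ref{lem:regular}. Put $F'=F(\sqrt{\delta_j}:j\in J_0)$. By
\eqref{eq:lambda}, $\lambda_s^b\in F'$. It is a simple root of the
characteristic polynomial at $y=1$. So $\Lambda_s$ is the unique root in
$F'[[y-1]]$ with this constant term.

By admissibility, for each $s'\in\mathcal B$ there is an automorphism of
$F'/F$ that sends $e^{\gamma_j}$ to $e^{s'_j\gamma_j}$ for all $j\in J_0$. Let
it act on coefficients. It fixes the characteristic polynomial, so by
uniqueness it sends $\Lambda_s$ to $\Lambda_{ss'}$.

Suppose that $\prod_s\Lambda_s^{k_s}$ is constant and $k_{s'}\ne0$. Applying
the automorphism for $s'$, we may assume that $k_{\mathbf1}\ne0$. Put
$y=e^\theta$. Near $\theta=0$,
\[
  k_{\mathbf1}\log\Lambda_{\mathbf1}
  =\text{constant}-\sum_{s\ne\mathbf1}k_s\log\Lambda_s .
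\]
By Lemma~\ref{lem:regular}, the right side is holomorphic on $|\theta|<Rw^a$.
Then $\Lambda_{\mathbf1}$ extends holomorphically to this disc, contrary to
Lemma~\ref{lem:singular}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layers}]
Apply Proposition~\ref{prop:independent} at a small transcendental $x$. It
shows that the eigenvalues of $T$, over the rational function field in two
variables, generate a group of rank at least $|\mathcal B|$. Every
algebraically independent pair $(x,y)$ generates a field isomorphic to this
one, so $\rho(T(x,y))\ge|\mathcal B|$ for every such pair.

For the rational assertion, take a small admissible $x=1/k$ from
Lemma~\ref{lem:admissible}. Proposition~\ref{prop:independent} and
Lemma~\ref{lem:special} give the same bound for all but finitely many rational
$y>0$. In both cases Proposition~\ref{prop:extract} completes the proof.
\end{proof}

\section{Discussion and Future Directions}
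\label{sec:discussion}

Up to an additive one, the least number of free modes is an invariant of the
spectrum: the rank of the group generated by the eigenvalues. This rank is
$O(N)$ for the square lattice in zero field. For the cubic lattice it is not,
which rules out a solution of Onsager--Kaufman type in any disguise. Three
questions remain.

\subsection{The true growth rate}

For the isotropic model we have proved only $\Omega(N\log^2N)$ asymptotically,
against the trivial upper bound $2^N$. In particular, formulas of polynomial
size are not excluded for all large $N$, although Theorem~\ref{thm:iso}(ii)
makes them implausible. A superpolynomial bound would follow from
Proposition~\ref{prop:cyclo} if the period $P$ had a superpolynomially large
prime factor. We cannot prove that it does. For coupled layers, the exponent in
our bound is a side length. Can it be raised to the area?

\subsection{Prescribed temperatures}

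One transcendental weight works for all the cross-sections in
Theorem~\ref{thm:iso}. The finite set of excluded rational weights, however,
depends on the cross-section. Is the width unbounded for every $x\in(0,1)$? Our
results apply to the critical point only if its weight is transcendental, which
is not known.

\subsection{The thermodynamic limit}

A free formula must reproduce every eigenvalue of the transfer matrix, while
the free energy depends only on the largest. Section~\ref{sec:layers} shows
that, for coupled layers, the Galois conjugates of the largest eigenvalue
already carry the obstruction. It would be interesting to find a form of this
statement that survives the limit $a,b\to\infty$.

\medskip
\noindent\textbf{AI Disclosure:}
This manuscript was written by an AI system. Its proofs use no computer
calculation and have not been independently refereed.

\begin{thebibliography}{99}
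\small

\bibitem{ACQ}
\emph{Absence of finite-range additive conserved quantities in the
three-dimensional Ising transfer matrix: a Lorentz-geometric approach},
arXiv:2612.32158, 2026.

\bibitem{Arith}
\emph{An exact solution to the three-dimensional Ising model: the arithmetic
construction}, arXiv:2612.31314, 2026.

\bibitem{Bar}
F. Barahona, On the computational complexity of Ising spin glass models,
\emph{J. Phys. A} 15 (1982), 3241--3253.

\bibitem{Bat}
P. T. Bateman, The distribution of values of the Euler function,
\emph{Acta Arith.} 21 (1972), 329--345.

\bibitem{BDEPS}
N. Berry, A. Dubickas, N. D. Elkies, B. Poonen and C. Smyth, The conjugate
dimension of algebraic numbers, \emph{Q. J. Math.} 55 (2004), 237--252.

\bibitem{BMZ}
E. Bombieri, D. Masser and U. Zannier, Intersecting a curve with algebraic
subgroups of multiplicative groups, \emph{Int. Math. Res. Not.} 1999, no. 20,
1119--1140.

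\bibitem{Bra}
S. Bravyi, Contraction of matchgate tensor networks on non-planar graphs,
\emph{Contemp. Math.} 482 (2009), 179--211.

\bibitem{Chi}
Y. Chiba, Proof of absence of local conserved quantities in the mixed-field
Ising chain, arXiv:2307.16703, 2023.

\bibitem{Fen}
P. Fendley, Free fermions in disguise, \emph{J. Phys. A} 52 (2019), 335002.

\bibitem{FF}
A. E. Ferdinand and M. E. Fisher, Bounded and inhomogeneous Ising models I,
\emph{Phys. Rev.} 185 (1969), 832--846.

\bibitem{Fis}
M. E. Fisher, On the dimer solution of planar Ising models,
\emph{J. Math. Phys.} 7 (1966), 1776--1781.

\bibitem{GS}
J. von zur Gathen and I. Shparlinski, Orders of Gauss periods in finite fields,
\emph{Appl. Algebra Engrg. Comm. Comput.} 9 (1998), 15--24.

\bibitem{Ist}
S. Istrail, Statistical mechanics, three-dimensionality and NP-completeness I,
\emph{Proc. STOC} 2000, 87--96.

\bibitem{JW}
Y. Jia and M. M. Wolf, Hay from the haystack: explicit examples of exponential
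quantum circuit complexity, arXiv:2205.06977, 2022.

\bibitem{KW}
M. Kac and J. C. Ward, A combinatorial solution of the two-dimensional Ising
model, \emph{Phys. Rev.} 88 (1952), 1332--1337.

\bibitem{Kau}
B. Kaufman, Crystal statistics II. Partition function evaluated by spinor
analysis, \emph{Phys. Rev.} 76 (1949), 1232--1243.

\bibitem{Kni}
E. Knill, Fermionic linear optics and matchgates, arXiv:quant-ph/0108033, 2001.

\bibitem{Lang}
S. Lang, \emph{Fundamentals of Diophantine Geometry}, Springer, 1983.

\bibitem{LPC}
W. Lee, S. Pilatowsky-Cameo and S. Choi, Sustained growth of quantum circuit
complexity in many-body Hamiltonian dynamics, arXiv:2609.26885, 2026.

\bibitem{LM}
C. Liu and B. Meng, When matchgate base collapse fails: a qutrit trichotomy and
unbounded exact width, arXiv:2610.00079, 2026.

\bibitem{LoM}
M. Loebl and G. Masbaum, On the optimality of the Arf invariant formula for
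graph polynomials, arXiv:0908.2925, 2009.

\bibitem{LT}
R. Luo and J. Tian, Galois conjugation, droplet growth, and the differential
transcendence of the Ising model in nonzero field, arXiv:2611.08033, 2026.

\bibitem{Ons}
L. Onsager, Crystal statistics I. A two-dimensional model with an
order-disorder transition, \emph{Phys. Rev.} 65 (1944), 117--149.

\bibitem{PS}
P. Pant and R. Singh, Exponential lower bounds for the Pfaffian number of
graphs, arXiv:2605.21077, 2026.

\bibitem{PF}
V. Privman and M. E. Fisher, Finite-size effects at first-order transitions,
\emph{J. Stat. Phys.} 33 (1983), 385--417.

\bibitem{Val}
L. G. Valiant, Holographic algorithms, \emph{SIAM J. Comput.} 37 (2008),
1565--1594.

\bibitem{Vol}
J. F. Voloch, On the order of points on curves over finite fields,
\emph{Integers} 7 (2007), A49.

\end{thebibliography}

\end{document}
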